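\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\IL}{\mathrm{IL}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\bx}{\blacksquare}
\newcommand{\dm}{\blacklozenge}
\newcommand{\Lab}{\mathsf{Lab}}
\newcommand{\Ptr}{\mathsf{Ptr}}
\newcommand{\Tail}{\mathsf{Tail}}
\newcommand{\Gen}{\mathsf{Gen}}
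\newcommand{\Out}{\mathsf{Out}}
\newcommand{\eod}{\hfill$\triangleleft$}

\title{Worlds, Possibilities, and Generic Reals\\ in Intuitionistic and Transitive Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kripke frames are special cases of Humberstone's frames for possibility semantics, which are special cases of Holliday's full possibility frames. We prove that these three semantics characterize three different classes of logics, and that they differ already on superintuitionistic logics, on extensions of $\mathbf{S4}$, and on extensions of $\mathbf{GL}$. This settles Holliday's problem about the position of Humberstone frames. We also show that the Heyting algebras arising from Humberstone frames are exactly the completely distributive ones, while those arising from full possibility frames are the complete bi-Heyting algebras. Hence there are continuum many varieties of Heyting algebras generated by completely distributive algebras but not by algebras of upsets, and continuum many generated by complete bi-Heyting algebras but not by completely distributive ones. The source of incompleteness is a generic real. We give a recursive set of intuitionistic axioms and a formula $\psi$ such that a poset carries a full possibility frame validating the axioms and refuting $\psi$ if and only if forcing with the poset adds a real. A single axiom suffices to separate consequence over Kripke frames from consequence over full possibility frames.
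\end{abstract}

\noindent\textbf{Keywords:} possibility semantics, Kripke incompleteness, superintuitionistic logics, bi-Heyting algebras, complete distributivity, forcing

\smallskip
\noindent\textbf{MSC:} 03B45, 03B55, 03E40, 06D10, 06D20

\section{Introduction}

Possibility semantics, introduced by Humberstone \cite{Hum81} and developed systematically by Holliday \cite{Hol25}, interprets formulas as regular open sets in a poset of partial possibilities. It presents us with three classes of frames: the class $\mathsf K$ of Kripke frames, the class $\mathsf H$ of Humberstone's original frames, and the class $\mathsf{FP}$ of full possibility frames. If $\ML(\mathsf X)$ is the set of modal logics of subclasses of $\mathsf X$, then
\begin{equation}\label{incl}
\ML(\mathsf K)\subseteq \ML(\mathsf H)\subseteq \ML(\mathsf{FP}).
\end{equation}
Holliday proves that $\ML(\mathsf K)\neq\ML(\mathsf{FP})$. His examples rest on a polymodal formula, going back to Litak \cite{Lit05}, that splits each nonempty proposition in two. He asks for examples resting on a different idea, and he asks which of the inclusions in (\ref{incl}) is strict \cite[\S\,8.2, Problems 1 and 6]{Hol25}.

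Those examples reach the unimodal language through a simulation \cite{KW99} that yields non-transitive logics. They therefore say nothing about extensions of $\mathbf{S4}$ or $\mathbf{GL}$, or about superintuitionistic logics. For such logics the evidence was that giving up worlds gains nothing: the classical Kripke incomplete logics of Fine \cite{Fin74} and Shehtman \cite{She77} remain incomplete for the algebras of full possibility frames \cite{Lit04,BGJ22,Mas23}. We show that it does gain something, at both steps of (\ref{incl}). Let $\IL(\mathsf X)$ be the set of superintuitionistic logics determined, through the G\"odel translation, by classes of frames in $\mathsf X$ that validate $\mathbf{S4}$.

\begin{theorem}[Three Semantics]\label{main}\mbox{}
\begin{enumerate}
\item $\IL(\mathsf K)\subsetneq\IL(\mathsf H)\subsetneq\IL(\mathsf{FP})$. There are continuum many logics in $\IL(\mathsf H)\setminus\IL(\mathsf K)$ with the same Kripke frames, and continuum many in $\IL(\mathsf{FP})\setminus\IL(\mathsf H)$ with the same Humberstone frames.
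\item The same holds for $\ML$ restricted to extensions of $\mathbf{S4}$.
\item For extensions of $\mathbf{GL}$, both inclusions in (\ref{incl}) are strict. For extensions of $\mathbf{Grz}$, the first is an equality and the second is strict.
\end{enumerate}
\end{theorem}

In \S\,\ref{sec:alg}, we identify the Heyting algebras behind the three semantics. This turns part 1 into a theorem about complete Heyting algebras: algebras of upsets, completely distributive algebras, and complete bi-Heyting algebras generate three different families of varieties.

In \S\,\ref{sec:frames}, we build the frames. Each contains an infinite antichain of worlds, the \emph{labels}, which formulas can name one by one. It also contains a region without worlds, whose generic point sees a generic set of labels. In \S\,\ref{sec:axioms}, we write down axioms saying that this set differs from every set that a valuation could pick out. In a Kripke frame, a valuation can pick out the labels seen by any given world, so the region must be empty. A formula $\psi$ says that it is empty.

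In \S\,\ref{sec:comp}, we prove Theorem \ref{main}. We also show that the axioms capture a property of forcing exactly.

\begin{theorem}[Adding a Real]\label{forcing}
There are a recursive set $\Ax$ of intuitionistic formulas and an intuitionistic formula $\psi$ such that for every nonempty poset $\langle S,\sqsubseteq\rangle$, the following are equivalent:
\begin{enumerate}
\item some condition of $\langle S,\sqsubseteq\rangle$ forces that there is a new real;
\item some full possibility frame $\langle S,\sqsubseteq,R\rangle$ for $\mathbf{S4}$ validates $\Ax$ and refutes $\psi$.
\end{enumerate}
\end{theorem}

Thus Cohen, random, and Sacks forcing each give rise to Kripke incomplete logics. We conclude in \S\,\ref{sec:concl} with related work and open problems.

\subsection{Languages and Logics}

Modal formulas have one box $\Box$. Intuitionistic formulas are built with $\wedge,\vee,\to,\bot$. As usual, $\mathbf{Grz}$ extends $\mathbf{S4}$ by $\Box(\Box(p\to\Box p)\to p)\to p$, and $\mathbf{GL}$ extends $\mathbf{K4}$ by $\Box(\Box p\to p)\to\Box p$. The G\"odel translation $T$ prefixes $\Box$ to every subformula. We put $\Box^+\theta:=\theta\wedge\Box\theta$ and write $T^+$ for $T$ with $\Box^+$ in place of $\Box$. Replacing $\Box$ by $\Box^+$ sends theorems of $\mathbf{Grz}$ to theorems of $\mathbf{GL}$ \cite[Ch.~12]{Boo93}. We work in ZFC.

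\subsection{Notation}

For a nonempty poset $\langle S,\sqsubseteq\rangle$, read $x\sqsubseteq y$ as ``$x$ refines $y$.'' A set $U\subseteq S$ is \emph{regular open}, or a \emph{proposition}, if
\[x\in U\iff\forall x'\sqsubseteq x\ \exists x''\sqsubseteq x'\colon x''\in U.\]
The propositions form a complete Boolean algebra $\RO(S)$. Its meets are intersections, and $-U$ is the set of states with no refinement in $U$. We write $U-V$ for $U\wedge -V$. We use freely that in a complete Boolean algebra, $\wedge$ distributes over arbitrary joins and $\vee$ over arbitrary meets.

We say that $U$ \emph{decides} $V$ if $U\le V$ or $U\le -V$. A complete Boolean algebra is \emph{$(\omega,2)$-distributive} if for every sequence $(V_n)_{n\in\omega}$, the elements deciding all the $V_n$ are dense. This holds iff forcing with the algebra adds no real \cite[Ch.~15]{Jec03}. It holds in every atomic algebra.

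A \emph{full possibility frame} is a structure $\F=\langle S,\sqsubseteq,R\rangle$ such that $\RO(S)$ is closed under the operation $\bx U=\{x\mid R(x)\subseteq U\}$. We read $xRy$ as ``$x$ sees $y$'' and put $\dm U=-\bx{-U}$. The operation $\bx$ preserves all meets. Modal formulas are evaluated in the algebra $\BB(\F)=\langle\RO(S),\bx\rangle$. A \emph{Humberstone frame} is a structure $\langle S,\sqsubseteq,R\rangle$ satisfying:
\begin{itemize}
\item[(H1)] if $x'\sqsubseteq x$ and $x'Ry$, then $xRy$;
\item[(H2)] if $xRy$ and $y'\sqsubseteq y$, then $xRy'$;
\item[(H3)] if $xRy$, then there is an $x'\sqsubseteq x$ such that $x''Ry$ for all $x''\sqsubseteq x'$.
\end{itemize}
Every Humberstone frame is a full possibility frame \cite[\S\,2.3]{Hol25}. Kripke frames are the case in which $\sqsubseteq$ is the identity. If $\BB(\F)$ is atomic, then it is isomorphic to the algebra of a Kripke frame \cite{Tho75}.

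\section{From Possibility Frames to Heyting Algebras}\label{sec:alg}

\subsection{Open Propositions}

\begin{definition}[$\mathbf{S4}$ Frames]
An \emph{$\mathbf{S4}$ frame} is a full possibility frame $\F$ in which $\bx U\le U$ and $\bx U\le\bx\bx U$ for all propositions $U$. A proposition is \emph{open} if $\bx U=U$, and $\HH(\F)$ is the set of open propositions.\eod
\end{definition}

The set $\HH(\F)$ is a complete sublattice of $\RO(S)$, that is, it is closed under all meets and joins, including the empty ones. It is a Heyting algebra with
\[U\to V=\bx(-U\vee V).\]
We say that $\F$ \emph{validates} an intuitionistic formula $\varphi$ if $\HH(\F)$ does. This is the same as validating $T(\varphi)$.

\begin{lemma}[From Operators to Relations]\label{rel}
Let $\langle S,\sqsubseteq\rangle$ be a nonempty poset.
\begin{enumerate}
\item Every operation on $\RO(S)$ that preserves all meets is the operation $\bx$ of a full possibility frame $\langle S,\sqsubseteq,R\rangle$.
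\item Every complete sublattice $H$ of $\RO(S)$ is $\HH(\F)$ for an $\mathbf{S4}$ frame $\F=\langle S,\sqsubseteq,R\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, given the operation $\bx$, let $R(x)=\bigcap\{U\in\RO(S)\mid x\in\bx U\}$. Then $x\in\bx R(x)$, so $R(x)\subseteq U$ iff $x\in\bx U$. For part 2, apply part 1 to the operation sending $U$ to the largest member of $H$ below $U$.
\end{proof}

\subsection{Humberstone Frames}

What distinguishes Humberstone frames is that accessibility always holds on a whole rectangle.

\begin{lemma}[Rectangles]\label{rect}
If $U\wedge\dm V\ne0$ in a Humberstone frame, then there are nonzero $U'\le U$ and $V'\le V$ such that $U'\le\dm V''$ for every nonzero $V''\le V'$.
\end{lemma}

\begin{proof}
Take $x\in U\wedge\dm V$. Then $x$ sees a state outside $-V$, so by (H2) it sees some $y\in V$. Take $x'\sqsubseteq x$ as in (H3). Let $U'$ and $V'$ be the least propositions containing $x'$ and $y$, respectively. A nonzero $V''\le V'$ contains some $y'\sqsubseteq y$, and by (H2) every refinement of $x'$ sees $y'$. Hence $x'\in\dm V''$.
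\end{proof}

A \emph{complete bi-Heyting algebra} is a complete lattice in which $\wedge$ distributes over all joins and $\vee$ over all meets. A complete lattice is \emph{completely distributive} if $\bigwedge_j\bigvee_m h_{j,m}=\bigvee_f\bigwedge_j h_{j,f(j)}$ always holds, where $f$ ranges over choice functions. We need two classical results.
\begin{itemize}
\item \emph{Funayama's theorem} \cite{Fun59,BGJ13}. A complete bi-Heyting algebra $H$ is a complete sublattice of the MacNeille completion $B$ of its free Boolean extension. The elements $a-b$ with $a,b\in H$ are join-dense in $B$.
\item \emph{Raney's criterion} \cite{Ran60}. If $H$ is completely distributive and $a\not\le b$ in $H$, then there are $c,d\in H$ such that $a\not\le c$, $d\not\le b$, and each $h\in H$ satisfies $h\le c$ or $d\le h$.
\end{itemize}

\begin{theorem}[Representation]\label{rep}
A nontrivial Heyting algebra is isomorphic to $\HH(\F)$
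\begin{enumerate}
\item for some $\mathbf{S4}$ frame $\F$ iff it is a complete bi-Heyting algebra;
\item for some Humberstone $\mathbf{S4}$ frame $\F$ iff it is completely distributive.
\end{enumerate}
\end{theorem}

\begin{proof}
For part 1, a complete sublattice of a complete Boolean algebra inherits both distributive laws. The converse follows from Funayama's theorem and Lemma \ref{rel}, since $z\mapsto\{x\ne0\mid x\le z\}$ is an isomorphism from $B$ to $\RO(B\setminus\{0\})$.

For part 2 from left to right, let the $h_{j,m}$ be open, and suppose that
\[U=\textstyle\bigwedge_j\bigvee_m h_{j,m}-\bigvee_f\bigwedge_j h_{j,f(j)}\]
is nonzero. Since $U\le\dm U$, Lemma \ref{rect} gives $U',V'\le U$ as described there. For each $j$, choose $f(j)$ so that $h=h_{j,f(j)}$ meets $U'$. Then $V'\le h$, for otherwise $U'\le\dm(V'-h)\le -h$. So $V'\le\bigwedge_jh_{j,f(j)}$, which contradicts $0\ne V'\le U$.

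From right to left, let $H\subseteq B$ be as in Funayama's theorem, and let $\bx z$ be the largest member of $H$ below $z$. On $B\setminus\{0\}$, define
\[g(y)=\textstyle\bigwedge\{\dm y'\mid 0\ne y'\le y\},\qquad xRy\iff x\wedge g(y)\ne0.\]
Condition (H1) is clear, (H2) holds because $g$ is antitone, and for (H3) take $x'=x\wedge g(y)$. It remains to show that $x\le\bx z$ iff every $y\in R(x)$ is below $z$.

If $y\not\le z$, then $g(y)\le\dm(y-z)\le-\bx z$, which gives one direction. For the other, suppose $x\not\le\bx z$. Choose $a,b\in H$ with $0\ne a-b\le x-\bx z$, and take $c,d$ from Raney's criterion. Applying the criterion to $h=a$ and $h=b$ gives $d\le a$ and $b\le c$. Thus $0\ne d-b\le-\bx z$, and since $d\in H$, it follows that $y=d-z$ is nonzero. If $0\ne y'\le y$, then $-\dm y'$ belongs to $H$ and is not above $d$, so it is below $c$. Hence $-c\le g(y)$. As $0\ne a-c\le x$, we obtain $xRy$ with $y\not\le z$.
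\end{proof}

\begin{proposition}[Collapse above $\mathbf{Grz}$]\label{grz}
If a Humberstone frame $\F$ validates $\mathbf{Grz}$, then $\BB(\F)$ is atomic.
\end{proposition}

\begin{proof}
Suppose $U_0\ne0$ has no atoms below it. Given a nonzero $U_n\le U_0$, Lemma \ref{rect} yields nonzero $V_n,U_{n+1}\le U_n$ such that $V_n\le\dm V$ for all nonzero $V\le U_{n+1}$. As there are no atoms, we may shrink $V_n$ and $U_{n+1}$ to make them disjoint. Then the $V_n$ are pairwise disjoint and $V_n\le\dm V_{n+1}$. So $E=\bigvee_nV_{2n}$ satisfies $E\le\dm(-E\wedge\dm E)$. But the Grzegorczyk axiom gives $E\le\dm\big(E-\dm(-E\wedge\dm E)\big)=0$, a contradiction.
\end{proof}

\section{From Seeds to Frames}\label{sec:frames}

\subsection{Seeds}

We first isolate what is needed of the region without worlds.

\begin{definition}[Seeds]
A \emph{seed} $\D$ consists of an $\mathbf{S4}$ frame $\G=\langle P,\sqsubseteq,R_P\rangle$, open propositions $u_n$ of $\G$ for $n\in\omega$, a function $s\colon\omega\to\omega\cup\{\infty\}$, and finite sets $I_k\subseteq\{k,k+1,\dots\}$ for $k\in\omega$. With $u_\infty=0$ and $v_n=u_{s(n)}$, we require:
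\begin{itemize}
\item \emph{covering}: $\bigvee_{n\in I_k}(u_n-v_n)=1$ for every $k$;
\item \emph{shrinking}: $\bigwedge_{n\in N}u_n\le\bigvee_{n\in N}v_n$ for every infinite $N\subseteq\omega$.
\end{itemize}
The \emph{type} of $\D$ is $\tau=\langle s,(I_k)_{k\in\omega}\rangle$. A seed or type is \emph{flat} if $s$ is constantly $\infty$.\eod
\end{definition}

An atom would lie in infinitely many of the cells $u_n-v_n$ by covering, which shrinking forbids. So the algebra of $\G$ is atomless.

Let $\sigma_0,\sigma_1,\dots$ list the finite binary strings, first by length and then lexicographically. In the next two examples, $I_k=\{n\mid\sigma_n\text{ has length }k\}$.

\begin{example}[Cohen Seed]\label{cohen}
Let $P$ be the set of finite binary strings, with $y\sqsubseteq x$ iff $y$ extends $x$. Let $xR_Py$ iff $y\sqsubseteq x$, so that every proposition is open. Let $u_n$ be the set of extensions of $\sigma_n$. This is a flat seed: covering is clear, and shrinking holds because a string has only finitely many initial segments.\eod
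\end{example}

\begin{example}[Interval Seed]\label{interval}
Let $P$ be the set of nonempty open subintervals of $(0,1)$ with rational endpoints, ordered by inclusion. Let $xR_Py$ iff $\sup y<\sup x$. Conditions (H1) and (H2) are clear, and for (H3) take $x'=x\cap(\sup y,1)$.

For $t\in[0,1]$, let $[t]$ be the proposition $\{x\mid\sup x\le t\}$. The intervals with supremum less than $t$ are dense in $[t]$, so $\bx U$ is the largest $[t]$ below $U$. Hence we have a Humberstone $\mathbf{S4}$ frame, and $t\mapsto[t]$ is an isomorphism from $[0,1]$ onto its open propositions.

Let $(l_n,r_n)$ be the dyadic interval coded by $\sigma_n$, and put $u_n=[r_n]$. Let $s(n)$ be the index of its left neighbor of the same length, or $\infty$ if $l_n=0$, so that $v_n=[l_n]$. Covering holds since $u_n-v_n$ consists of the subintervals of $(l_n,r_n)$. Shrinking holds since $r_n-l_n\to0$ implies $\inf_{n\in N}r_n\le\sup_{n\in N}l_n$ for infinite $N$.\eod
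\end{example}

\subsection{The Frame of a Seed}

\begin{definition}[$\F(\D)$]\label{frame}
Let $W$ be the countable set consisting of the \emph{worlds} $\ell_{n,i}$, $a_n$, $c_n$, $d_n$, $e_n$ (for $n\in\omega$ and $i<3$) and $r$. The \emph{ladder} $\Lambda$ is the set of all $\ell_{n,i}$. We call $n$ the \emph{level} of $\ell_{n,i}$, and $\Lambda_n$ is the set of ladder worlds of level at most $n$, with $\Lambda_{-1}=\emptyset$. The worlds $a_0,a_1,a_2$ serve as markers, and the worlds $b_n:=a_{n+3}$ are the \emph{labels}.

Given a seed $\D$, the frame $\F(\D)$ has as its states the disjoint union $S$ of $W$ and $P$. Refinement is the given order on $P$, and each world is $\sqsubseteq$-comparable only to itself. Each world sees itself, and the rest of $R$ is as follows:
\[
\begin{array}{l|l}
\text{state}&\text{sees}\\\hline
\ell_{n+1,i}&\ell_{n,j}\text{ for }j\ne i;\ \ \Lambda_{n-1}\\
a_n&\Lambda_n\\
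c_n&a_0;\ \ b_n;\ \ \Lambda_{n+3}\\
d_n&a_2;\ \ b_k\text{ for }k\ge n;\ \ \Lambda\\
x\in P&a_1;\ \ b_k\text{ whenever }x\notin u_k;\ \ \Lambda;\ \ R_P(x)\\
e_n&a_0;\ \ a_1;\ \ c_n;\ \ b_n;\ \ b_k\text{ whenever }v_n\not\le u_k;\ \ \Lambda;\ \ \text{all states in }v_n\\
r&\text{all states.}
\end{array}
\]
\eod
\end{definition}

The worlds $d_n$ will be used to recognize infinite sets of labels. The world $e_n$ ties the label $b_n$, through the pointer $c_n$, to the proposition $v_n$.

The propositions of $\F(\D)$ are the unions of a subset of $W$ and a proposition of $\G$. Permuting the second indices of the $\ell_{n,i}$ gives an automorphism of $\F(\D)$, because a state outside the ladder sees either all or none of each level.

\begin{lemma}[$\F(\D)$ is an $\mathbf{S4}$ Frame]\label{isframe}
For every seed $\D$, $\F(\D)$ is an $\mathbf{S4}$ frame. If $\G$ is a Humberstone frame, then so is $\F(\D)$.
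\end{lemma}

\begin{proof}
Let $\bx_P$ be the operation of $\G$. For a proposition $Z$, the table gives
\begin{equation}\label{box}
\bx Z\cap P=\begin{cases}\bx_P(Z\cap P)\wedge\bigwedge\{u_k\mid b_k\notin Z\}&\text{if }\Lambda\cup\{a_1\}\subseteq Z,\\0&\text{otherwise.}\end{cases}
\end{equation}
This is an open proposition of $\G$, so $\bx Z$ is a proposition. Also $\bx Z\le Z$, since worlds see themselves and $\bx_P(Z\cap P)\le Z\cap P$.

Next suppose $x\in\bx Z$ and $xRy$. We show that $y\in\bx Z$. If $y$ is a world, then by the table $x$ sees everything that $y$ sees, and we are done. So let $y\in P$. If $x=r$, then $Z=1$. If $x\in P$, use the fact that (\ref{box}) is open in $\G$. If $x=e_n$, then $y\in v_n\le Z\cap P$, so $v_n\le\bx_P(Z\cap P)$ because $v_n$ is open. Moreover $\Lambda\cup\{a_1\}\subseteq Z$, and if $b_k\notin Z$, then $e_n$ does not see $b_k$, so $v_n\le u_k$. Hence $y\in\bx Z$ by (\ref{box}).

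For the last claim, consider pairs $xRy$ not lying inside $P$. If $x\in P$ and $y=b_k$, then (H1) and (H3) hold because $u_k$ is regular open. If $x=e_n$ and $y\in P$, then (H2) holds because $v_n$ is closed under refinement. All other cases are trivial.
\end{proof}

\subsection{Naming the Worlds}

For a world $w$, let $w^\circ$ be the set of states that do not see $w$. This is the largest open proposition omitting $w$, and by the table,
\begin{equation}\label{trace}
b_n^\circ\cap P=u_n.
\end{equation}
If $U$ and $V$ are open and $U-V$ is a set of worlds, then $U\to V$ is the set of states that see no member of $U-V$.

\begin{definition}[Names]\label{names}
We define formulas in the variables $p_0,p_1,p_2$. Throughout, $\{i,j,k\}=\{0,1,2\}$ when these letters index a triple.
\begin{align*}
\lambda_{0,i}&=\neg(p_i\wedge\neg p_j\wedge\neg p_k)&
\lambda_{n+1,i}&=\lambda_{n,i}\to\lambda_{n,j}\vee\lambda_{n,k}\\
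\alpha_n&=\textstyle\bigwedge_i\lambda_{n+1,i}\to\bigvee_i\lambda_{n,i}&
\Lab&=\alpha_0\wedge\alpha_1\wedge\alpha_2\\
\Ptr&=\alpha_1\wedge\alpha_2&\Tail&=\alpha_0\wedge\alpha_1\\
\Gen&=\alpha_0\wedge\alpha_2&\Out&=\alpha_1\vee\lambda_{2,0}\\
\beta_n&=\Lab\to\alpha_{n+3}&\beta_\infty&=\bot\\
\gamma&=\lambda_{0,0}\vee\lambda_{0,1}\vee\lambda_{0,2}\vee\alpha_1\vee\alpha_2&\psi&=\gamma\vee(\Gen\to\Out).
\end{align*}
For a formula $\theta$, let $\mu(\theta)=\Ptr\to\theta\vee\alpha_0$. A valuation in $\HH(\F(\D))$ is \emph{standard} if it gives each $\lambda_{0,i}$ the value $\ell_{0,i}^\circ$.\eod
\end{definition}

Standard valuations exist: send $p_i$ to $\{\ell_{0,i}\}$. Once a valuation is fixed, we identify formulas with their values.

\begin{lemma}[Values of the Names]\label{values}
Under a standard valuation:
\begin{enumerate}
\item $\lambda_{n,i}=\ell_{n,i}^\circ$ and $\alpha_n=a_n^\circ$;
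\item $\Lab=\Lambda\cup\{b_n\}_{n\in\omega}$, $\Ptr=\Lab\cup\{a_0\}\cup\{c_n\}_{n\in\omega}$, and $\Tail=\Lab\cup\{a_2\}\cup\{d_n\}_{n\in\omega}$;
\item $\Gen-\Out=P$ and $\gamma=S\setminus\{r\}$;
\item $\beta_n=b_n^\circ$ and $\mu(\beta_n)=c_n^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The only state that sees $\ell_{n,j}$ and $\ell_{n,k}$ but not $\ell_{n,i}$ is $\ell_{n+1,i}$. This gives the first half of part 1 by induction. The states that see all of level $n$ and none of level $n+1$ are $a_n$ and, if $n\ge3$, also $c_{n-3}$, which sees $a_n$. This gives the second half.

Parts 2 and 3 are read off the table. For part 3, note that $\Gen=\Lab\cup\{a_1\}\cup P$, that $a_1$ does not see $\ell_{2,0}$, and that only $r$ sees both $a_1$ and $a_2$. For part 4, $\Lab-\alpha_{n+3}=\{b_n\}$ and $\Ptr-(\beta_n\vee\alpha_0)=\{c_n\}$.
\end{proof}

The formula $\gamma$ lets us treat the names as constants and turn rules into axioms. We write
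\[[\theta_1,\dots,\theta_m\rhd\theta]\quad\text{for}\quad\theta_1\wedge\dots\wedge\theta_m\to\gamma\vee\theta,\]
where $m=0$ is allowed.

\begin{lemma}[Guarding]\label{guard}\mbox{}
\begin{enumerate}
\item Every valuation in $\HH(\F(\D))$ with $\gamma\ne1$ becomes standard after applying an automorphism.
\item Suppose that $\theta=1$ under each standard valuation with $\theta_1=\dots=\theta_m=1$. Then $\F(\D)$ validates $[\theta_1,\dots,\theta_m\rhd\theta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, the three open propositions $U_i=p_i\wedge\neg p_j\wedge\neg p_k$ are pairwise disjoint, and they are nonzero since $\gamma\ne1$. Every state sees a world of level $0$, and there are just three such worlds. So there is a permutation $\pi$ such that $\ell_{0,\pi(i)}$ is the only world of level $0$ in $U_i$, and every state in $U_i$ sees it. Hence $\lambda_{0,i}=\neg U_i=\ell_{0,\pi(i)}^\circ$.

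For part 2, it suffices by part 1 to consider standard valuations. Then $\gamma=S\setminus\{r\}$, so the inequality $\theta_1\wedge\dots\wedge\theta_m\le\gamma\vee\theta$ need only be checked at $r$. An open proposition contains $r$ iff it equals $1$.
\end{proof}

\section{Axioms for a Generic Real}\label{sec:axioms}

\subsection{The Axioms and Their Soundness}

\begin{definition}[$\Ax_\tau$]
Let $\tau=\langle s,(I_k)\rangle$ be a type. Take new variables $q_0,q_1,q$, and put $Q_i=\Lab\to q_i$ and $Q=Q_0\wedge Q_1$. The set $\Ax_\tau$ consists of the following formulas, for $m,n,k\in\omega$:
\begin{itemize}
\item[(A1)] $[\beta_n\rhd\bot]$;
\item[(A2)] $[\rhd\ \Lab\to\beta_m\vee\beta_n]$ for $m\ne n$;
\item[(A3)] $[\rhd\ \Tail\wedge\beta_{n+1}\to\beta_n\vee\alpha_2]$;
\item[(A4)] $[\rhd\ \alpha_2\to\mu(\beta_n)\vee(\Gen\to\beta_{s(n)}\vee\Out)]$;
\item[(A5)] $[\rhd\ \Gen\wedge\bigwedge_{n\in J}\beta_{s(n)}\to\Out\vee\bigvee_{n\in I_k\setminus J}\beta_n]$ for $J\subseteq I_k$;
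\item[(A6)] $[\theta_1,\theta_2,\theta_3,\theta_4\rhd Q\vee(\Gen\wedge Q\to q\vee\Out)]$, where
\begin{align*}
\theta_1&=\Lab\to q_0\vee q_1,&\theta_2&=\Tail\wedge Q_0\to Q_1\vee\alpha_2,\\
\theta_3&=\Tail\wedge Q_1\to Q_0\vee\alpha_2,&\theta_4&=\alpha_2\to\mu(Q)\vee(\Gen\to q\vee\Out).
\end{align*}
\end{itemize}
\eod
\end{definition}

Axiom (A5) expresses covering and (A6) expresses shrinking. The premises $\theta_1,\theta_2,\theta_3$ ensure that the set of labels omitted by $q_0\wedge q_1$ has no last element.

\begin{proposition}[Soundness]\label{sound}
If $\D$ is a seed of type $\tau$, then $\F(\D)$ validates $\Ax_\tau$ and refutes $\psi$.
\end{proposition}

\begin{proof}
Fix a standard valuation. Since $r$ sees $P=\Gen-\Out$, we have $r\notin\psi$. For the axioms we use Lemmas \ref{values} and \ref{guard}, recalling that $U\to V=1$ iff $U\le V$.

Axiom (A1) holds since $\beta_n\ne1$, and (A2) holds since no member of $\Lab$ sees two labels. For (A3), $\Tail-\alpha_2$ consists of $a_2$ and the $d_k$, and any of these that sees $b_n$ also sees $b_{n+1}$. For (A4), $\alpha_2-\mu(\beta_n)=\{c_n,e_n\}$. These two worlds see no states of $P$ outside $v_n$, and $v_n=\beta_{s(n)}\cap P$ by (\ref{trace}). By (\ref{trace}) again, (A5) says that $\bigwedge_{n\in J}v_n-\bigvee_{n\in I_k\setminus J}u_n=0$ in $\G$. This follows from covering, since that proposition is disjoint from $u_n-v_n$ for every $n\in I_k$.

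For (A6), suppose $\theta_1=\dots=\theta_4=1$ and $Q\ne1$. We must show that $P\wedge Q\le q$. The set $\Lab-(q_0\wedge q_1)$ is nonempty. If it contains a ladder world, then $P\wedge Q=0$, and we are done. Otherwise it is $\{b_n\mid n\in N\}$ for a nonempty $N\subseteq\omega$.

Suppose $N$ has a largest element $n$. By $\theta_1$, $b_n$ belongs to exactly one of $q_0$ and $q_1$. Every other member of $\Lab$ seen by $d_n$ belongs to both. So $d_n$ belongs to exactly one of $Q_0$ and $Q_1$, which contradicts $\theta_2$ or $\theta_3$. Thus $N$ is infinite.

Let $n\in N$. Since $Q$ is open and omits $b_n$, (\ref{trace}) gives $P\wedge Q\le u_n$. Also $c_n\in\Ptr-(Q\vee\alpha_0)$, so $e_n\notin\mu(Q)$. As $e_n\in\alpha_2$, the premise $\theta_4$ puts $e_n$ in $\Gen\to q\vee\Out$, and therefore $v_n\le q$. By shrinking,
\[P\wedge Q\le\textstyle\bigwedge_{n\in N}u_n\le\bigvee_{n\in N}v_n\le q.\qedhere\]
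\end{proof}

\subsection{What the Axioms Force}

We now turn to an arbitrary frame for the axioms. Part 2 of the next lemma says that the proposition $G\wedge(\Gen-\Out)$ forces the truth values of the $\beta_n$ to form a new real.

\begin{lemma}[New Real]\label{new}
Let $\F$ be an $\mathbf{S4}$ frame validating $\Ax_\tau$. Fix open values for $p_0,p_1,p_2$, and let $G$ be the least open proposition above $-\gamma$. Then:
\begin{enumerate}
\item $G\wedge\Gen\wedge\bigwedge_{n\in N}\beta_n\le\Out\vee\bigvee_{n\in N}\beta_{s(n)}$ for every infinite $N\subseteq\omega$;
\item no nonzero proposition below $G\wedge(\Gen-\Out)$ decides every $\beta_n$;
\item $\psi=1$ iff $G\wedge\Gen\le\Out$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U\preceq V$ for $G\wedge U\le V$. For open $U$ and $V$, we have $-\gamma\le U\to V$ iff $U\preceq V$. This gives part 3. It also shows that a valid formula $[\rhd\ U\to V]$ yields $U\preceq V$.

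For part 1, split $N$ into infinite sets $N_0$ and $N_1$, and assign the open propositions
\[q_i=\textstyle\bigwedge_{n\in N_i}\beta_n,\qquad q=\bigvee_{n\in N}\beta_{s(n)}.\]
Since $\Lab\to\beta_n=\beta_n$, we have $Q_i=q_i$ and $Q=\bigwedge_{n\in N}\beta_n$. We check that $-\gamma$ lies below each premise of (A6).

By (A2), $\Lab\preceq\beta_m\vee\beta_n$ for all $m\in N_0$ and $n\in N_1$. Hence $\Lab\preceq q_0\vee q_1$, which takes care of $\theta_1$.

By (A3) and induction, $\Tail\wedge\beta_m\preceq\beta_n\vee\alpha_2$ whenever $n\le m$. Since $N_i$ is infinite, $\Tail\wedge q_i\preceq\beta_n\vee\alpha_2$ for every $n$. Hence $\Tail\wedge q_i\preceq q_{1-i}\vee\alpha_2$, which takes care of $\theta_2$ and $\theta_3$.

By (A4), $\alpha_2\preceq\mu(\beta_n)\vee(\Gen\to q\vee\Out)$ for all $n\in N$. The operation $\mu(U)=\bx(-\Ptr\vee U\vee\alpha_0)$ preserves meets, so $\bigwedge_{n\in N}\mu(\beta_n)=\mu(Q)$. This takes care of $\theta_4$.

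Now (A6) gives $-\gamma\le Q\vee(\Gen\wedge Q\to q\vee\Out)$. By (A1), $Q\le\gamma$. So $\Gen\wedge Q\preceq q\vee\Out$, which is part 1.

For part 2, suppose that a nonzero $U\le G\wedge(\Gen-\Out)$ decides every $\beta_n$. Let
\[N=\{n\mid U\le\beta_n-\beta_{s(n)}\}.\]
Given $k$, apply (A5) with $J=\{n\in I_k\mid U\le\beta_{s(n)}\}$. It shows that $U$ meets $\beta_n$ for some $n\in I_k\setminus J$, and this $n$ belongs to $N$. Since $n\ge k$, the set $N$ is infinite. Then $U$ is below the left side of the inequality in part 1 and disjoint from the right side, a contradiction.
\end{proof}

\begin{theorem}[Distributive Frames Validate $\psi$]\label{distr}
Let $\F$ be an $\mathbf{S4}$ frame validating $\Ax_\tau$. Then $\F$ validates $\psi$ in each of the following cases:
\begin{enumerate}
\item $\BB(\F)$ is $(\omega,2)$-distributive, for example because $\F$ is a Kripke frame;
\item $\tau$ is flat and $\HH(\F)$ is completely distributive, for example because $\F$ is a Humberstone frame.
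\end{enumerate}
\end{theorem}

\begin{proof}
Fix a valuation. In case 1, Lemma \ref{new}.2 implies that $G\wedge(\Gen-\Out)=0$. In case 2, (A5) with $J=\emptyset$ and complete distributivity give
\[G\wedge\Gen\le\Out\vee\bigwedge_k\bigvee_{n\in I_k}\beta_n=\Out\vee\bigvee_{f\in\prod_kI_k}\bigwedge_k\beta_{f(k)}.\]
Each $f$ has infinite range, so $G\wedge\Gen\wedge\bigwedge_k\beta_{f(k)}\le\Out$ by Lemma \ref{new}.1 and flatness. In both cases $G\wedge\Gen\le\Out$, and Lemma \ref{new}.3 applies. The example in case 2 is covered by Theorem \ref{rep}.2.
\end{proof}

\subsection{A Single Axiom}

For a suitable seed, the infinite lists (A1)--(A5) can be replaced by finitely many axioms that move down the ladder one level at a time.

\begin{theorem}[Finite Separation]\label{finite}
There is an intuitionistic formula $\varphi$ such that every Kripke frame, and indeed every completely distributive Heyting algebra, that validates $\varphi$ also validates $\psi$, while some countable $\mathbf{S4}$ frame validates $\varphi$ and refutes $\psi$.
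\end{theorem}

\begin{proof}
\emph{The seed.} Let $P$ be the set of finite binary strings without two consecutive $0$s, with $\sqsubseteq$ and $R_P$ as in Example \ref{cohen}. Let $u_n$ be the set of strings having no extension in $P$ with a $0$ in position $n$, and let $I_k=\{k,k+1\}$. Then $u_k\vee u_{k+1}=1$, and each string lies in only finitely many $u_n$. So we have a flat seed $\D$.

\emph{The axiom.} For a triple $\bar t=(t_0,t_1,t_2)$, define
\begin{align*}
w_i(\bar t)&=\Lab\wedge t_j\wedge t_k\to t_i,\\
t_i^+&=\Lab\wedge w_i(\bar t)\to w_j(\bar t)\vee w_k(\bar t),\\
\kappa(\bar t)&=\Lab\wedge t_0^+\wedge t_1^+\wedge t_2^+\to w_0(\bar t)\vee w_1(\bar t)\vee w_2(\bar t).
\end{align*}
Let $\bar\lambda_3=(\lambda_{3,0},\lambda_{3,1},\lambda_{3,2})$. With $\bar t$ a triple of new variables, let $\varphi$ be the conjunction of (A6) and the following:
\begin{itemize}
\item[(B0)] $[\kappa(\bar\lambda_3)\rhd\bot]$;
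\item[(B1)] $[\kappa(\bar t^+)\rhd\kappa(\bar t)]$;
\item[(B2)] $[\rhd\ \kappa(\bar t)\vee(\Lab\to\kappa(\bar t^+)\vee\bigwedge_it_i^{++})]$;
\item[(B3)] $[\rhd\ \kappa(\bar t)\vee(\Tail\wedge\kappa(\bar t^{++})\to\kappa(\bar t^+)\vee\alpha_2)]$;
\item[(B4)] $[\rhd\ \alpha_2\to\alpha_0\vee(\Gen\to\Out)]$;
\item[(B5)] $[\rhd\ \kappa(\bar t)\vee(\Gen\to\Out\vee\kappa(\bar t^+)\vee\kappa(\bar t^{++}))]$.
\end{itemize}

\emph{Soundness.} Fix a standard valuation in $\HH(\F(\D))$. Say that $\bar t$ \emph{names level $n$} if it is a permutation of $(\ell_{n,i}^\circ)_{i<3}$. If $\bar t$ names level $n\ge3$, then the computation of Lemma \ref{values} shows that $w_i(\bar t)=t_i$, that $\bar t^+$ names level $n+1$, and that $\kappa(\bar t)=a_n^\circ$.

We claim that for an arbitrary triple $\bar t$ of open propositions with $\kappa(\bar t)\ne1$, the triple $\bar t^+$ names a level greater than $3$. Call a world in $\Lab\wedge t_j\wedge t_k$ but not in $t_i$ an \emph{$i$-witness}. Then $w_i(\bar t)$ is the set of states that see no $i$-witness, and witnesses with different indices do not see one another. Since $\kappa(\bar t)\ne1$, some $y\in\Lab\wedge\bigwedge_it_i^+$ sees an $i$-witness $y_i$ for each $i$. The $y_i$ are distinct from $y$, so they are ladder worlds.

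Each ladder world sees, or is seen by, at least two worlds of every level other than its own. Worlds whose levels differ by at least $2$ are comparable, so a three-element antichain of $\Lambda$ has two members on one level and hence is a level. Thus $y_i=\ell_{n,\pi(i)}$ for some $n$ and some permutation $\pi$. Every other ladder world, and every label $a_m$ with $m\ge n$, is comparable to two of the $y_i$ and so is not a witness. Any further witness is therefore a label $a_m$ with $m<n$. Such a label sees no other witness and is seen by no other member of $\Lab$. So the only member of $\Lab$ that sees a $j$-witness and a $k$-witness but no $i$-witness is $\ell_{n+1,\pi(i)}$. Hence $\bar t^+$ names level $n+1$. Finally, $y$ sees all of level $n$ and none of level $n+1$, so $y=a_n$ and $n\ge3$. This proves the claim.

So whenever $\kappa(\bar t)\ne1$, there is an $m$ such that $\kappa(\bar t^+)=\beta_m$, $\kappa(\bar t^{++})=\beta_{m+1}$, and $\bar t^{++}$ names level $m+4$. By Lemma \ref{guard}, (B1) is valid since $\beta_m\ne1$, and (B2) is valid since $b_m$ sees nothing of level $m+4$. Axioms (B3) and (B5) reduce to (A3) and (A5). Axiom (B0) is valid since $\kappa(\bar\lambda_3)=a_3^\circ$. Axiom (B4) is valid since in a flat seed's frame, none of $a_0,c_n,e_n$ sees a state of $P$. With Proposition \ref{sound}, this shows that $\F(\D)$ validates $\varphi$ and refutes $\psi$.

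\emph{Distributive frames.} Let an $\mathbf{S4}$ frame validate $\varphi$, and fix values for $p_0,p_1,p_2$. Put $\bar t^{\,0}=\bar\lambda_3$, $\bar t^{\,m+1}=(\bar t^{\,m})^+$, and $\beta'_n=\kappa(\bar t^{\,n+1})$, with $\beta'_\infty=0$. By (B0) and (B1), $\kappa(\bar t^{\,m})\le\gamma$ for all $m$. Hence (A1) holds with $\beta'$ in place of $\beta$, and the disjunct $\kappa(\bar t)$ may be dropped from (B2), (B3), and (B5) when $\bar t=\bar t^{\,m}$.

Then (B3) and (B5) give (A3) and (A5) for $\beta'$; the instances of (A5) with $J\ne\emptyset$ are trivial. Since $\alpha_0\le\mu(\beta'_n)$, (B4) gives (A4). In any Heyting algebra, $\bigwedge_it_i$ is below both $\bigwedge_it_i^+$ and $\kappa(\bar t)$. So $\bigwedge_it_i^{m+2}\le\beta'_n$ for $m<n$, and (B2) gives (A2). Also $\Lab\to\beta'_n=\beta'_n$. The proofs of Lemma \ref{new} and Theorem \ref{distr} use nothing else about the $\beta_n$. So if the open propositions are completely distributive, the frame validates $\psi$. By Theorem \ref{rep}, this covers all nontrivial completely distributive Heyting algebras, and the trivial algebra validates everything.
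\end{proof}

\section{Completeness Theory}\label{sec:comp}

\subsection{Superintuitionistic Logics and Extensions of $\mathbf{S4}$}

\begin{proof}[Proof of parts 1 and 2 of Theorem \ref{main}]
Let $\D$ be the Cohen seed or the interval seed. In both, every $u_n$ is nonzero. For $Z\subseteq\omega$, define $\D_Z$ on the same frame $\G$ by
\[u^Z_{2n}=u_n,\qquad u^Z_{2n+1}=\begin{cases}u_n&\text{if }n\in Z,\\0&\text{otherwise,}\end{cases}\]
together with $s^Z(2n)=s^Z(2n+1)=2s(n)$ and $I^Z_k=\{2n\mid n\in I_k\}$, where $2\cdot\infty=\infty$. Covering is inherited from $\D$. Shrinking for a set $N$ follows from shrinking in $\D$ for $\{\lfloor m/2\rfloor\mid m\in N\}$. So $\D_Z$ is a seed. Its type $\tau$ does not depend on $Z$, and it is flat if $\D$ is. Let
\[\chi_n=\gamma\vee(\Gen\wedge\beta_{2n+1}\to\Out).\]
By (\ref{trace}) and Lemma \ref{guard}, $\F(\D_Z)$ validates $\chi_n$ iff $n\notin Z$. Note that $\psi$ intuitionistically implies $\chi_n$.

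Let $\mathsf X=\mathsf K$ if $\D$ is the interval seed, and $\mathsf X=\mathsf H$ if $\D$ is the Cohen seed. Let $\mathsf C$ be the class of $\mathbf{S4}$ frames in $\mathsf X$ that validate $\Ax_\tau$. By Theorem \ref{distr}, every member of $\mathsf C$ validates $\psi$, and hence every $\chi_n$. Let $\mathbf L_Z$ be the superintuitionistic logic of $\mathsf C\cup\{\F(\D_Z)\}$.

By Proposition \ref{sound}, $\Ax_\tau\subseteq\mathbf L_Z$ and $\psi\notin\mathbf L_Z$. So the $\mathbf{S4}$ frames in $\mathsf X$ that validate $\mathbf L_Z$ are exactly the members of $\mathsf C$, and $\mathbf L_Z\notin\IL(\mathsf X)$. Since $\chi_n\in\mathbf L_Z$ iff $n\notin Z$, the logics $\mathbf L_Z$ are pairwise distinct. All of them belong to $\IL(\mathsf{FP})$, and for the interval seed they belong to $\IL(\mathsf H)$ by Lemma \ref{isframe}. This proves part 1.

For part 2, take the modal logics of the same classes, and use $T(\Ax_\tau)$, $T(\psi)$, and $T(\chi_n)$.
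\end{proof}

Combining this with Theorem \ref{rep}, we obtain the algebraic form of the result.

\begin{corollary}[Varieties of Heyting Algebras]
There are continuum many varieties of Heyting algebras that are generated by completely distributive algebras but not by algebras of upsets of posets. There are continuum many that are generated by complete bi-Heyting algebras but not by completely distributive ones.
\end{corollary}

\subsection{Extensions of $\mathbf{GL}$ and $\mathbf{Grz}$}

\begin{proof}[Proof of part 3 of Theorem \ref{main}]
Let $\D$ be the Cohen seed, of type $\tau$. Obtain $\F^-$ from $\F(\D)$ by deleting the loops at worlds and all pairs inside $P$. As in Lemma \ref{isframe}, $\F^-$ is a Humberstone frame. Its relation is transitive and conversely well-founded, so the usual argument shows that it validates $\mathbf{GL}$.

The operator of $\F(\D)$ is $U\mapsto U\wedge\bx^-U$, where $\bx^-$ is that of $\F^-$. It follows, first, that $\F(\D)$ validates $\mathbf{Grz}$. Its modal logic is not in $\ML(\mathsf H)$, by Proposition \ref{sound} and Theorem \ref{distr}.2. Together with Proposition \ref{grz}, this proves the claim about $\mathbf{Grz}$.

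It follows, second, that $\F^-$ validates $T^+(\Ax_\tau)$ and refutes $T^+(\psi)$. If a Kripke frame validates the logic of $\F^-$, then its reflexive closure is an $\mathbf{S4}$ frame validating $\Ax_\tau$, and hence $\psi$. So the logic of $\F^-$ is an extension of $\mathbf{GL}$ in $\ML(\mathsf H)\setminus\ML(\mathsf K)$.

For the remaining inclusion, we double the seed. Let $P_2$ be the disjoint union of two copies $P\times\{0\}$ and $P\times\{1\}$ of the Cohen poset, and write its propositions as pairs $(Z_0,Z_1)$. Let $(x,1)$ see $(y,0)$ iff $y\sqsubseteq x$, with no other pairs. The resulting operator sends $(Z_0,Z_1)$ to $(1,Z_0)$. Adding all pairs $(x,y)$ with $y\sqsubseteq x$ gives an $\mathbf{S4}$ frame, and with the propositions $(u_n,u_n)$ we get a seed $\D_2$ of type $\tau$.

Obtain $\F_2^-$ from $\F(\D_2)$ by deleting the added pairs and the loops at worlds. As before, $\F_2^-$ is a full possibility frame validating $\mathbf{GL}$ and $T^+(\Ax_\tau)$. Let $\xi=T^+(\Gen)\wedge\neg T^+(\Out)$, and define
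\begin{align*}
\eta&=T^+(\gamma)\vee\Box^+\big(\xi\wedge\Diamond(\xi\wedge q)\to\Box(\xi\to q)\big),\\
\zeta&=T^+(\gamma)\vee\Box^+\neg(\xi\wedge\Diamond\xi).
\end{align*}
By Lemmas \ref{values} and \ref{guard}, any valuation on $\F_2^-$ with $T^+(\gamma)\ne1$ has $\xi=P_2$. If $q\cap P_2=(Z_0,Z_1)$, then the parts of $\Diamond(\xi\wedge q)$ and $\Box(\xi\to q)$ in $P_2$ are $(0,Z_0)$ and $(1,Z_0)$. So $\F_2^-$ validates $\eta$. It refutes $\zeta$ at $r$ under a standard valuation.

Now suppose that a Humberstone frame validates the logic of $\F_2^-$ but refutes $\zeta$ under some valuation. By Lemma \ref{rel}, the operator $U\mapsto U\wedge\bx U$ comes from an $\mathbf{S4}$ frame on the same poset, and that frame validates $\Ax_\tau$. Let $G$ be as in Lemma \ref{new} for that frame. The failure of $\zeta$ means that $G\wedge\xi\wedge\dm\xi\ne0$. By Lemma \ref{rect}, there are nonzero $U\le G\wedge\xi$ and $V\le\xi$ such that $U\le\dm V'$ for all nonzero $V'\le V$.

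Since $U\le G\le\bx G$, we have $V\le G$. Moreover $V$ is an atom. For if $0<q<V$, then $\eta$ gives $U\le\bx(-\xi\vee q)$, which contradicts $U\le\dm(V-q)$. But an atom decides every proposition, contrary to Lemma \ref{new}.2. So $\zeta$ is valid in all Humberstone frames for the logic of $\F_2^-$, and this logic is in $\ML(\mathsf{FP})\setminus\ML(\mathsf H)$.
\end{proof}

\subsection{Posets That Carry Kripke Incomplete Logics}

\begin{proof}[Proof of Theorem \ref{forcing}]
Let $\Ax=\Ax_\tau$, where $\tau$ is the type of the Cohen seed, and let $B=\RO(S)$. The implication from 2 to 1 is Theorem \ref{distr}.1.

Conversely, suppose $B$ is not $(\omega,2)$-distributive. Then there are $z_0,z_1,\ldots\in B$ and a nonzero $c$ such that no nonzero element below $c$ decides all the $z_j$. In particular there are no atoms below $c$. So we can find a nonzero $c'\le c$ and a partition $\{t_w\mid w\in W\}$ of $-c'$ into nonzero elements.

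Let $\G$ be the frame on the nonzero elements below $c'$ in which $xR_Py$ iff $y\le x$. Its propositions are all open, and we identify them with the elements of $B$ below $c'$. Let $u_n$ be the meet of $c'$, the $z_j$ with $\sigma_n(j)=1$, and the $-z_j$ with $\sigma_n(j)=0$. Covering is clear. If $N$ is infinite, then $\bigwedge_{n\in N}u_n$ decides every $z_j$, so it is $0$. Thus we have a flat seed $\D$ of type $\tau$.

The map sending a proposition $Z$ of $\F(\D)$ to $(Z\cap P)\vee\bigvee_{w\in Z\cap W}t_w$ is a complete Boolean embedding into $B$. It carries $\HH(\F(\D))$ onto a complete sublattice of $B$. By Lemma \ref{rel}, this sublattice is $\HH(\F)$ for an $\mathbf{S4}$ frame $\F=\langle S,\sqsubseteq,R\rangle$. Isomorphic lattices have the same Heyting implication, so by Proposition \ref{sound}, $\F$ validates $\Ax$ and refutes $\psi$.
\end{proof}

For countable posets, this gives a converse to the reduction of atomic frames to Kripke frames in \cite[\S\,4.2]{Hol25}.

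\begin{corollary}[Countable Posets]\label{countable}
For a countable nonempty poset $\langle S,\sqsubseteq\rangle$, the following are equivalent:
\begin{enumerate}
\item $\RO(S)$ is atomic;
\item every full possibility frame on $\langle S,\sqsubseteq\rangle$ has a Kripke complete modal logic;
\item every $\mathbf{S4}$ frame on $\langle S,\sqsubseteq\rangle$ has a Kripke complete superintuitionistic logic.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\RO(S)$ is atomic, then every frame on the poset has the algebra of a Kripke frame, so 2 and 3 hold. Suppose it is not atomic. It has a countable dense subset, and a nonzero element deciding every member of that subset is an atom. So $\RO(S)$ is not $(\omega,2)$-distributive. By Theorem \ref{forcing}, some $\mathbf{S4}$ frame on the poset validates $\Ax$ and refutes $\psi$. By Theorem \ref{distr}.1, both its logics are Kripke incomplete.
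\end{proof}

\section{Conclusion}\label{sec:concl}

Possibility semantics shares its treatment of the connectives with forcing. The results above show that it also shares the main effect of forcing, the addition of new sets, and that this effect is visible to intuitionistic propositional formulas.

\subsection{Related Work}

\noindent\emph{Kripke incomplete logics with possibility frames.} The earlier examples known to us are non-transitive or polymodal. They are those of Litak \cite{Lit05}, their possibility-semantic form in \cite[\S\S\,2.5, 7.1]{Hol25}, and the bimodal example of Ding and Holliday \cite{DH20}. To our knowledge, it was not known whether any transitive or superintuitionistic logic is complete for full possibility frames without being Kripke complete.

\medskip
\noindent\emph{Ladders.} Hanging an infinite definable antichain from a ladder is Fine's idea \cite{Fin74}, and our worlds $d_n$ descend from the chain beneath his antichain. Shehtman \cite{She77} adapted the construction to superintuitionistic logics, using a substitution that shifts the ladder; the proof of Theorem \ref{finite} borrows that device. Litak \cite{Lit02} obtained continuum many examples. In those proofs, too, a contradiction comes from dividing the antichain into several infinite sets. There the contradiction excludes complete bi-Heyting algebras as well as Kripke frames \cite{BGJ22,Mas23}. Here all subsets of the antichain are available in the intended frame, and the contradiction arises only when one of them is the set seen by a single point. Our guard $\gamma$ is in the tradition of Jankov formulas \cite[Ch.~9]{CZ97}.

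\medskip
\noindent\emph{Semantic hierarchies.} Bezhanishvili and Holliday \cite{BH19} compare semantics for intuitionistic logic through the Heyting algebras that they represent. Theorems \ref{main} and \ref{rep} place two further classes above the algebras of upsets and separate them by their logics. Shehtman \cite{She05} constructed a superintuitionistic logic that is topologically complete but Kripke incomplete. Since the completely distributive lattices are the Scott topologies of continuous domains \cite{GHK03}, the interval seed shows that such a logic can be the logic of a continuous domain.

\subsection{Open Problems}

Theorem \ref{finite} separates the consequence relations by one axiom. We have not shown that any of the logics witnessing Theorem \ref{main} is itself finitely axiomatizable.

\begin{problem}
Is there a finitely axiomatizable logic in $\IL(\mathsf{FP})\setminus\IL(\mathsf K)$?
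\end{problem}

Our method needs a new real, so it does not apply to atomless $(\omega,2)$-distributive algebras, such as Suslin algebras.

\begin{problem}
Does Corollary \ref{countable} hold for all posets?
\end{problem}

Finally, Theorem \ref{forcing} characterizes one property of forcing notions by propositional axioms.

\begin{problem}
Which other properties, such as adding a Cohen real or adding a random real, can be characterized in this way?
\end{problem}

\end{document}
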